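\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\newcommand{\hiso}{h_{\mathrm{iso}}}
\newcommand{\hvol}{h_{\mathrm{vol}}}

\begin{document}

\title[Cheeger constant and entropy in higher rank]{Cheeger Constant and Volume Entropy\\
in Higher Rank: Rigidity and Flexibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

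\begin{abstract}
The universal cover $X$ of a closed Riemannian manifold satisfies
$\hiso(X)\leq\hvol(X)$.  In the absence of focal points, equality is known
to characterize symmetric spaces.  We study equality with no curvature
hypothesis.  The characterization then fails: a product of three hyperbolic
surfaces carries an infinite-dimensional family of nonsymmetric solutions,
accumulating at the symmetric metric.  These solutions belong to an explicit
class.  When the fundamental group is a cocompact semisimple lattice, we
prove that this class contains every solution with nonsingular harmonic
measure.  It also contains every solution near a locally symmetric metric, if
no finite cover has a direct factor of rank one.  In particular, on an
irreducible locally symmetric manifold of higher rank, every solution near
the symmetric metric is locally symmetric.
\end{abstract}

\maketitle

\section{Introduction}
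\label{sec:introduction}

Let $(M,g)$ be a closed connected Riemannian manifold with universal cover
$X$.  Throughout, $\Delta=\diver\nabla$.  The Cheeger constant, the bottom of
the spectrum, and the volume entropy of $X$ satisfy
\begin{equation}\label{eq:chain}
  \hiso(X)^2\leq4\lambda_1(X)\leq\hvol(X)^2
\end{equation}
(see \cite{Che70} and \cite{Bro81}).  Call $g$ \emph{extremal} if
$\hiso(X)=\hvol(X)$.  By Lemma~\ref{lem:calibration}, it is equivalent to ask
that $4\lambda_1(X)=\hvol(X)^2$.  Nonpositively curved locally symmetric
metrics are extremal.  The problem is to find the other extremal metrics.

Let $S=G/K$ be a symmetric space of noncompact type, where $G$ is the
identity component of the isometry group.  Write its de Rham decomposition as
\[
  (S,g_0)=(S_1,g_1)\times\cdots\times(S_r,g_r),
  \qquad n_i=\dim S_i,\qquad h_i=\hvol(S_i).
\]
Let $\Gamma\subset G$ be a torsion-free cocompact lattice and put
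$M_0=\Gamma\backslash S$.  The manifold $M_0$ is \emph{irreducible} if no
finite cover of it is a Riemannian product.

Suppose that $\pi_1(M)=\Gamma$.  Call $g$ \emph{standard} if there are an
equivariant harmonic map $\pi\colon X\to S$ and functions $a_i\geq0$ on $M$
such that
\begin{equation}\label{eq:standard}
  d\pi(g^{-1})=\sum_ia_i\,g_i^{-1},
  \qquad
  \sum_ih_i^2a_i\ \text{ is constant}.
\end{equation}
Here $g^{-1}$ is the dual metric, which $d\pi$ pushes forward.

\begin{theorem}\label{thm:standard}
Let $M$ be a closed manifold with $\pi_1(M)=\Gamma$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every standard metric on $M$ is extremal.
\item If $M_0$ is irreducible and $M$ is aspherical, every standard metric
on $M$ is locally symmetric.
\item If $M_0$ is a Riemannian product and $r\geq3$, then $g_0$ is a
$C^\infty$ limit of standard metrics on $M_0$ that are not locally symmetric.
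\end{enumerate}
\end{theorem}

The simplest instance of (iii) is a product of three closed hyperbolic
surfaces.  For any smooth function $\phi$ on the third surface and any
$c>2\max\cosh\phi$, the metric
\[
  g=e^{\phi}g_1+e^{-\phi}g_2+\frac{g_3}{c-2\cosh\phi}
  \qquad\text{has}\qquad
  \hiso(X)=\hvol(X)=\sqrt c .
\]

The two main theorems are converses of (i).  Neither has a curvature
hypothesis.

\begin{theorem}\label{thm:local}
Suppose that a finite cover of $M_0$ is a product of irreducible manifolds,
each of rank at least two.  Then $g_0$ has a $C^\infty$ neighborhood in which
a metric is extremal if and only if it is standard.  In particular, if $M_0$
is irreducible of rank at least two, every metric near $g_0$ that is not
locally symmetric satisfies
\[
  \hiso(X)^2\leq4\lambda_1(X)<\hvol(X)^2.
\]
\end{theorem}

Let $\F$ be the Furstenberg boundary of $S$.  By a \emph{harmonic measure} of
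$g$ we mean an equivariant family $(\mu_x)_{x\in X}$ of probability measures
on $\F$ such that $x\mapsto\int\varphi\,d\mu_x$ is harmonic for every
$\varphi\in C(\F)$.  The exit laws of Brownian motion form such a family.

\begin{theorem}\label{thm:global}
Let $(M,g)$ be a closed Riemannian manifold of any dimension with
$\pi_1(M)=\Gamma$.  Then $g$ is standard if and only if it is extremal and
has a harmonic measure that is not singular with respect to Lebesgue measure
on $\F$.
\end{theorem}

When $r=1$, a metric is standard exactly when, after scaling, $\pi$ is a
Riemannian submersion with minimal fibers.  Nonsingularity cannot be dropped
from Theorem~\ref{thm:global} for all $\Gamma$, as two different hyperbolic
structures on a surface show.  We do not know whether it can be dropped for
irreducible lattices of higher rank.  Theorem~\ref{thm:local} removes it only
near $g_0$.

\subsection*{Relation with earlier rigidity theorems}

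Let $M^m$ have sectional curvature at most $-1$.  Jin, Wang, and Zhu
\cite{JWZ26} proved that equality in Yau's bound $\hiso(X)\geq m-1$ forces
$X$ to be hyperbolic, and Jin and Zhu \cite{JZ26} had proved the analogue for
$\lambda_1$.  Ledrappier and Wang \cite{LW10} treated $\hvol$ under a lower
Ricci bound.  Extremality is the form of these equalities that does not refer
to a curvature bound.

In negative curvature, extremal metrics are locally symmetric by
\cite{Led90}, \cite{FL92}, \cite{BFL92}, and \cite{BCG95}.  Ledrappier
\cite{Led11} extended this to nonpositive curvature.  Ledrappier and Shu
\cite{LS14}, using \cite{Zim12}, extended it to manifolds without focal
points.  Theorem~\ref{thm:standard}(iii) shows that their hypothesis cannot
be removed, even for small perturbations of a locally symmetric metric of
noncompact type.

On an irreducible $M_0$ of higher rank, a metric without focal points is
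already locally symmetric, by rank rigidity \cite{Wat13}.  The results above
therefore say nothing about the other metrics on $M_0$, whereas
Theorem~\ref{thm:local} covers an open set of metrics.  The proofs below use
neither rank rigidity nor \cite{BFL92} nor the entropy theorem of
\cite{BCG95}.

\subsection*{Proof strategy}

An extremal metric carries functions $b$ with $|\nabla b|=1$ and
$\Delta b=\hvol(X)$.  Section~\ref{sec:calibrations} spreads them over the
suspension $(X\times\F)/\Gamma$.  Integrating a defect over a suspension is
the method of \cite{Led10}, \cite{LW10}, and \cite{JWZ26}.
Section~\ref{sec:standard} proves Theorem~\ref{thm:standard}.

The main observation is that \emph{every} power of $e^{-b}$ is an
eigenfunction.  If harmonic measure has a density $f$, then $f$ must
therefore solve a whole family of integral equations,
\[
  \K(\eps)f^{1/2+\eps}=\mathrm{const}\cdot f^{1/2-\eps},
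\]
where $\K(\eps)$ is the Knapp--Stein intertwining operator.
Section~\ref{sec:integral-equation} shows that the only solutions are Poisson
kernels, and solves the linearized equations as well.
Section~\ref{sec:global} deduces Theorem~\ref{thm:global}.
Section~\ref{sec:local} proves a quadratic defect estimate and reduces
Theorem~\ref{thm:local} to the linearized equations.

\section{Calibrations and the suspension}
\label{sec:calibrations}

\subsection{Symmetric spaces}

Let $o\in S$ be the point fixed by $K$.  Fix a Cartan decomposition
$\mathfrak g=\mathfrak k+\fp$, a maximal abelian subspace $\fa\subset\fp$,
and positive roots.  Let $\rho$ be their half-sum with multiplicities, and
let $H_\rho\in\fa$ be dual to $\rho$.  Then $\F=G/P$, where $P$ is the minimal
parabolic subgroup with nilradical $\mathfrak n$.  The group $\Gamma$ acts
ergodically on $\F$, by Moore's theorem.

For $z\in S$, let $\nu_z$ be the probability measure on $\F$ invariant under
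the stabilizer of $z$, and put $\nu=\nu_o$.  Write the Poisson kernel as
\[
  p_z(\xi)=\frac{d\nu_z}{d\nu}(\xi)=e^{-B_\xi(z)}.
\]
Then $\nabla B_{kP}(o)=-2\Ad(k)H_\rho$.  If $\nabla_i$ and $\Delta_i$ denote
derivatives along $S_i$, then
\begin{equation}\label{eq:busemann}
  |\nabla_iB_\xi|^2=\Delta_iB_\xi=h_i^2,
  \qquad
  \int_\F dB_\xi\otimes dB_\xi\,d\nu_z(\xi)=\sum_i\frac{h_i^2}{n_i}\,g_i .
\end{equation}

\begin{lemma}\label{lem:quadrics}
Let $\sigma\in\operatorname{Sym}^2T_zS$.  If $\sigma(dB_\xi,dB_\xi)$ does not
depend on $\xi$, then $\sigma=\sum c_ig_i^{-1}$ for some numbers $c_i$.
\end{lemma}

\begin{proof}
Take $z=o$ and subtract the $K$-average of $\sigma$.  The remainder is a
$K$-harmonic polynomial on $\fp$ that vanishes on the regular orbit
$\Ad(K)H_\rho$.  By Kostant and Rallis \cite{KR71}, restriction to a regular
orbit is injective on $K$-harmonic polynomials.
\end{proof}

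\subsection{Calibrations}

Let $\pi_1(M)=\Gamma$, and scale $g$ so that $\hvol(X)=1$.  A
\emph{calibration} is a function $b\in C^\infty(X)$ with
\[
  |\nabla b|=1,\qquad\Delta b=1.
\]
Let $\mathcal B$ be the space of calibrations modulo constants.  Elliptic
estimates bound all derivatives of $db$, so $\mathcal B$ is a compact
metrizable $\Gamma$-space.

\begin{lemma}\label{lem:calibration}
The following are equivalent: $g$ is extremal; $\lambda_1(X)=1/4$;
$\mathcal B\neq\emptyset$.  In that case there is a measurable equivariant
family $(\vartheta_\xi)$ of probability measures on $\mathcal B$, defined for
$\nu$-almost every $\xi\in\F$.
\end{lemma}

\begin{proof}
If $\lambda_1(X)=1/4$, there is a horofunction $b$ such that $e^{-b}$ is
harmonic \cite[Corollaries~0.2 and~3.3]{Led10}.  A smooth horofunction has
unit gradient, so $b$ is a calibration.  A calibration gives $\hiso(X)\geq1$
by the divergence theorem.  The remaining implication is \eqref{eq:chain}.
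The family $(\vartheta_\xi)$ exists because $P$ is amenable
(see \cite[Proposition~4.3.9]{Zim84}).
\end{proof}

\subsection{Integration on the suspension}

A \emph{density} is a positive measurable function $k(x,\xi)$ on
$X\times\F$, smooth in $x$, such that $k(x,\cdot)\nu$ is an equivariant
family of probability measures and $\nabla\log k$ is bounded.  All
derivatives are taken in $x$.  Let $\E$ denote the mean with respect to
$k\,dV\,d\nu$ on $(X\times\F)/\Gamma$.  When the integrand involves a
calibration, it is also averaged with respect to $\vartheta_\xi$.  A partition
of unity on $M$ gives
\begin{equation}\label{eq:divergence}
  \E\bigl[\diver W+\langle W,\nabla\log k\rangle\bigr]=0
\end{equation}
for every equivariant family of vector fields $W$ with $W$ and $\nabla W$
integrable.

\begin{lemma}\label{lem:liouville}
Suppose that $k$ is harmonic in $x$ and $|\nabla\log k|=1$, so that
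$\Delta k^s=s(s-1)k^s$.  Let $R$ be a $\Gamma$-invariant complex function on
$X\times\F$ with $R$, $\nabla R$, and $\nabla^2R$ square integrable.  If
$\Delta(Rk^s)=s(s-1)Rk^s$ and $\operatorname{Re}s\neq1/2$, then $R$ is
constant.
\end{lemma}

\begin{proof}
Put $Y=\nabla\log k$.  The equation reads $\Delta R+2s\,YR=0$.  Apply
\eqref{eq:divergence} to $|R|^2Y$ and to $\overline R\,\nabla R$.  This gives
\[
  \operatorname{Re}\E[\overline R\,YR]=0,
  \qquad
  \E|\nabla R|^2=(2s-1)\,\E[\overline R\,YR].
\]
Taking imaginary parts in the second identity shows that
$\E[\overline R\,YR]=0$.  Hence $\nabla R=0$, and $R$ is constant by
ergodicity.
\end{proof}

\section{Standard metrics}
\label{sec:standard}

\begin{proof}[Proof of Theorem~\ref{thm:standard}]
Let $g$ be standard and put $h^2=\sum h_i^2a_i$.  No $a_i$ vanishes
identically, because $\Gamma$ fixes no point of $S_i$.  By \eqref{eq:standard}
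and \eqref{eq:busemann},
\begin{equation}\label{eq:pullback}
  |\nabla(B_\xi\circ\pi)|^2=\Delta(B_\xi\circ\pi)=h^2.
\end{equation}

(i) The divergence theorem gives $\hiso(X)\geq h$.  Take $o=\pi(x)$.  If
$d(x,\gamma x)\leq t$, then $|B_\xi(\gamma o)|\leq ht$ for all $\xi$.  So
$\gamma o=k\exp(H)o$ with $H$ dominant and $2\rho(H)\leq ht$.  The unit
neighborhood of the set of such points has volume $O(t^{\dim\fa}e^{ht})$.
Counting orbit points gives $\hvol(X)\leq h$.

(ii) Let $Y$ be a vector field on $M_0$ tangent to $S_i$.  Since $\pi$ is
harmonic, the form $\pi^*Y^\flat$ has divergence $a_i(\diver Y)\circ\pi$, and
this function has integral zero.  Thus the measure $\pi_*(a_i\,dV)$ on $S$ is
invariant under the $i$th simple factor $G_i$ of $G$.  It is also
$\Gamma$-invariant, and $\Gamma G_i$ is dense in $G$.  Hence it is a constant
multiple $\alpha_i$ of the volume of $S$.

The zero set of $a_i$ is the critical set of a nonconstant harmonic function,
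namely the pullback of a Poisson kernel of $S_i$.  It has Hausdorff
codimension at least two \cite{HHHN99}, so the Jacobian $J$ of $\pi$ does not
change sign.  The induced map $M\to M_0$ is a homotopy equivalence, so it has
degree $\pm1$ and is injective almost everywhere.  Therefore
$a_i=\alpha_i|J|$.  By \eqref{eq:standard}, $|J|$ is constant.  So the $a_i$
are positive constants, and $g$ is locally symmetric.

(iii) Write $M_0=M'\times M''$, where $S_1$ and $S_2$ are factors of the
universal cover of $M'$.  Let $M''$ have dimension $n''$ and volume entropy
$h''$.  The map
\[
  (a_1,a_2,a'')\longmapsto
  \bigl(h_1^2a_1+h_2^2a_2+(h'')^2a'',\ a_1^{n_1}a_2^{n_2}(a'')^{n''-2}\bigr)
\]
is a submersion on a dense open subset of $(0,\infty)^3$.  It is therefore
constant on smooth arcs arbitrarily close to $(1,1,1)$.  Let
$(a_1,a_2,a'')$ be any nonconstant smooth map from $M''$ to such an arc.  Put
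$a_i=a''$ for the factors of $M''$ and $a_i=1$ for the remaining factors of
$M'$.  Set $g=\sum a_i^{-1}g_i$.

The volume density of $g$ is $w=\prod a_i^{-n_i/2}$, and $wa''$ is constant.
Hence $\nabla_i(wa_i)=0$ for every $i$, and $\Delta_g=\sum a_i\Delta_i$.  So
the identity map to $(M_0,g_0)$ is harmonic, and $g$ is standard.

One of $a_1,a_2$, say $a_1$, is nonconstant.  Put $F=a_1^{-1/2}$.  A plane
spanned by a vector tangent to $S_1$ and a unit vector $v$ tangent to $M''$
has curvature $-\nabla^2F(v,v)/F$.  This is positive somewhere, because $M''$
is closed.  An aspherical locally symmetric manifold has nonpositive
curvature, so $g$ is not locally symmetric.
\end{proof}

\section{An integral equation on the Furstenberg boundary}
\label{sec:integral-equation}

The lattice plays no role in this section.

\subsection{Intertwining operators}

For $\xi\in\F$, let $e_\xi$ be a unit vector in the top exterior power of the
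nilradical of the stabilizer of $\xi$.  Pair these vectors by the Killing
form, and put $\Theta(\xi,\eta)=|(e_\xi,e_\eta)|$.  Then $0\leq\Theta\leq1$,
the function $\Theta^2$ is smooth, and $\Theta>0$ exactly on opposite pairs.
If $\iota$ is the involution of $\F$ induced by the geodesic symmetry at $o$,
then $\Theta(\xi,\iota\xi)=1$.  Moving the base point to $z$ replaces
$\Theta$ by $\Theta(\xi,\eta)p_z(\xi)p_z(\eta)$.  In particular,
$\Theta^{-1}d\nu\,d\nu$ is $G$-invariant.

For $\operatorname{Re}\eps>0$, the normalized intertwining operator is
\[
  \K(\eps)\varphi(\xi)
  =\frac{\int\Theta(\xi,\eta)^{\eps-1/2}\varphi(\eta)\,d\nu(\eta)}
        {\int\Theta(\xi,\eta)^{\eps-1/2}\,d\nu(\eta)}.
\]
If $\K^z$ is the operator based at $z$, then
\begin{equation}\label{eq:covariance}
  \K(\eps)\bigl(p_z^{1/2+\eps}\varphi\bigr)=p_z^{1/2-\eps}\,\K^z(\eps)\varphi .
\end{equation}

For a simple root $\alpha$, an \emph{$\alpha$-sphere} is a fiber of
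$G/P\to G/P_\alpha$, where $P_\alpha$ is the parabolic subgroup generated by
$P$ and the root group of $-\alpha$.  Each $\alpha$-sphere $\Sigma$ is the
boundary of a rank one symmetric space $S_\Sigma$, onto which $S$ projects.
Give $S_\Sigma$ the projection of $o$ as base point, and let $\Theta_\alpha$
and $\K_\alpha$ be its kernel and operator.  The operator $\K_\alpha$ acts on
$L^2(\F)$ sphere by sphere and satisfies \eqref{eq:covariance} there.  We use
two classical facts.

\emph{Reduction to rank one} (see \cite{Sch71} and
\cite[Chapter~IV, \S6]{Hel84}).  Define $\rho_\alpha$ by
$s_\alpha\rho=\rho-2\rho_\alpha$.  A \emph{word} will mean a sequence
$(\alpha_1,\dots,\alpha_L)$ of simple roots that gives a reduced expression of
the longest element of the Weyl group.  Define $\ell_j>0$ by
\[
  s_{\alpha_j}\cdots s_{\alpha_1}\rho
  =s_{\alpha_{j-1}}\cdots s_{\alpha_1}\rho-2\ell_j\rho_{\alpha_j}.
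\]
Then $\ell_1=\ell_L=1$ and $\sum\ell_j\rho_{\alpha_j}=\rho$.  A \emph{gallery}
is a sequence $\xi_0,\dots,\xi_L$ in which $\xi_{j-1}$ and $\xi_j$ are
distinct points of one $\alpha_j$-sphere.  For each word, two opposite points
are joined by exactly one gallery, and
\begin{equation}\label{eq:factorization}
  \Theta(\xi_0,\xi_L)=\prod_j\Theta_{\alpha_j}(\xi_{j-1},\xi_j)^{\ell_j},
  \qquad
  \K(\eps)=\K_{\alpha_L}(\ell_L\eps)\cdots\K_{\alpha_1}(\ell_1\eps).
\end{equation}
Any simple root, and any ordered pair of distinct simple roots, begins some
word.  Any simple root ends some word.

\emph{Eigenvalues in rank one} (see \cite{JW77} and \cite{Joh76}).  The space
$L^2(\Sigma)$ is an orthogonal sum of spaces of spherical harmonics.  On such
a space of degree $d$, the operator $\K_\alpha(\eps)$ is the scalar
\begin{equation}\label{eq:eigenvalues}
  \prod_{i=1}^d\frac{e_i-\eps}{e_i+\eps}.
\end{equation}
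The $e_i$ are real and bounded below by a positive constant, and $e_1=1/2$.
One fixed number $e_\alpha^*>1/2$ occurs among them whenever $d\geq3$.  In
terms of root multiplicities, $e_\alpha^*=1/2+2/(m_\alpha+2m_{2\alpha})$.

It follows that $\K(\eps)$ is a contraction of $L^2(\F)$, injective when
$\eps$ is not real.  Also, for smooth $\varphi$ and $\eps\downarrow0$,
\[
  \K_\alpha(\eps)\varphi=\varphi-\eps D_\alpha\varphi+o(\eps)
  \quad\text{in }L^2.
\]
Here $\langle D_\alpha\varphi,\varphi\rangle\geq0$, with equality only if
$\varphi$ is constant on $\alpha$-spheres.

\subsection{The nonlinear equation}

For the round sphere, the next proposition follows from the classification
theorems for a single exponent in \cite{CLO06} and \cite{Li04}.  The proof
here uses all exponents at once.

\begin{proposition}\label{prop:nonlinear}
Let $f>0$ be smooth on $\F$, with $\int f\,d\nu=1$.  Suppose that for every
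$\eps>1/2$ there is a number $\Psi(\eps)$ such that
\begin{equation}\label{eq:integral-equation}
  \K(\eps)f^{1/2+\eps}=\Psi(\eps)f^{1/2-\eps}.
\end{equation}
Then $f=p_z$ for some $z\in S$.
\end{proposition}

\begin{proof}
\emph{Step 1: $\Psi=1$.}
By analytic continuation, \eqref{eq:integral-equation} holds for
$\operatorname{Re}\eps>0$ with $\Psi$ holomorphic.  Integration gives
$\Psi(\eps)=I(\eps)/I(-\eps)$, where $I(\eps)=\int f^{1/2+\eps}d\nu$ is entire
of exponential type.  Thus $\Psi$ is meromorphic on $\mathbb C$, has modulus
one on the imaginary axis, and satisfies $\Psi(\eps)\Psi(-\eps)=1$.  In the
right half-plane it has no real zero, by positivity, and no other zero, by
injectivity of $\K(\eps)$.  Hence $\Psi$ is entire, zero-free, and of order at
most one.  So $\Psi(\eps)=e^{c\eps}$ with $c$ real, and $\Psi(1/2)=1$ gives
$c=0$.

Take $\eps$th roots in \eqref{eq:integral-equation} and let $\eps\to\infty$.
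This gives
\begin{equation}\label{eq:polarity}
  \Theta(\xi,\eta)f(\xi)f(\eta)\leq1.
\end{equation}
Next pair \eqref{eq:integral-equation} with $\sqrt f$ and differentiate at
$\eps=0$.  For every word,
\begin{equation}\label{eq:entropy-identity}
  2\int f\log f\,d\nu
  =\sum_j\ell_j\bigl\langle D_{\alpha_j}\sqrt f,\sqrt f\bigr\rangle.
\end{equation}

\smallskip
\noindent\emph{Step 2: antipodal symmetry on spheres.}
For an $\alpha$-sphere $\Sigma$, let $z_\Sigma\in S_\Sigma$ be the barycenter
of the conditional measure of $f\nu$ on $\Sigma$.  It is the unique critical
point of the average of the Busemann functions.  This average has positive
definite Hessian, so $z_\Sigma$ depends smoothly on $\Sigma$.  Define a
function $p_\alpha$ and an involution $\iota_\alpha$ of $\F$ as follows: on
each $\Sigma$ they are the Poisson kernel and the antipodal map of $z_\Sigma$.
Then
\[
  \widehat\Theta_\alpha(\xi,\eta)
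  :=\Theta_\alpha(\xi,\eta)p_\alpha(\xi)p_\alpha(\eta)\leq1,
\]
with equality exactly when $\eta=\iota_\alpha\xi$.

We claim that $\iota_\alpha$ preserves $f\nu$.  Put $t=e_\alpha^*-1/2>0$.  A
word ending in $\alpha$ shows that $f^{-t}$ lies in the range of
$\K_\alpha(e_\alpha^*)$.  By \eqref{eq:covariance} and \eqref{eq:eigenvalues},
for every $z\in S_\Sigma$ the function $(f/p_z)^{-t}$ has degree at most two
on the unit tangent sphere at $z$.  Choose $z$ to minimize the proper function
$\int_\Sigma f^{-t}p_z^{1+t}$.  At this point the component of degree one
vanishes, so $f/p_z$ is even.  Hence $z=z_\Sigma$, and the claim follows.

\smallskip
\noindent\emph{Step 3: two opposite inequalities.}
Call a gallery \emph{antipodal} if $\xi_j=\iota_{\alpha_j}\xi_{j-1}$ for all
$j$.  For such a gallery, \eqref{eq:polarity} and \eqref{eq:factorization}
give
\[
  \log f(\xi_0)+\log f(\xi_L)
  \leq\sum_j\ell_j\bigl(\log p_{\alpha_j}(\xi_{j-1})
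      +\log p_{\alpha_j}(\xi_j)\bigr).
\]
Let $\xi_0$ have law $f\nu$.  By Step 2, every $\xi_j$ has this law, so
\begin{equation}\label{eq:entropy-upper}
  \int f\log f\,d\nu\leq\sum_j\ell_j\int f\log p_{\alpha_j}\,d\nu.
\end{equation}

On each $\alpha$-sphere, apply \eqref{eq:covariance} with $z=z_\Sigma$ and
$\varphi=\sqrt{f/p_\alpha}$.  Pair the result with
$p_\alpha^{1/2+\eps}\varphi$, differentiate at $\eps=0$, and integrate over
the spheres.  Since the operator $D_\alpha$ based at $z_\Sigma$ is
nonnegative,
\[
  \bigl\langle D_\alpha\sqrt f,\sqrt f\bigr\rangle
  \geq2\int f\log p_\alpha\,d\nu.
\]
By \eqref{eq:entropy-identity}, equality holds in \eqref{eq:entropy-upper}.
Therefore equality holds in \eqref{eq:polarity} for the two ends of every
antipodal gallery.

\smallskip
\noindent\emph{Step 4: a product formula.}
Fix a word and put $F_j=f\prod_{i<j}p_{\alpha_i}^{-2\ell_i}$.  We show by
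induction that
\begin{equation}\label{eq:sphere-constant}
  F_j\,p_{\alpha_j}^{-\ell_j}\ \text{ is constant on $\alpha_j$-spheres}.
\end{equation}
If this holds for an index $i$, then along any gallery
\begin{equation}\label{eq:telescope}
  F_i(\xi_{i-1})\,\Theta_{\alpha_i}(\xi_{i-1},\xi_i)^{\ell_i}
  =F_{i+1}(\xi_i)\,\widehat\Theta_{\alpha_i}(\xi_{i-1},\xi_i)^{\ell_i}.
\end{equation}
Assume it for all $i<j$, and take the antipodal gallery through an arbitrary
point $\xi_{j-1}$.  Fix $\xi_j,\dots,\xi_L$.  Move $\xi_{j-1}$ in its
$\alpha_j$-sphere, keeping the first $j-1$ steps antipodal.  By
\eqref{eq:factorization} and \eqref{eq:telescope}, the quantity
$\Theta(\xi_0,\xi_L)f(\xi_0)f(\xi_L)$ is a constant multiple of
\[
  \bigl(F_j\,p_{\alpha_j}^{-\ell_j}\bigr)(\xi_{j-1})\cdot
  \widehat\Theta_{\alpha_j}(\xi_{j-1},\xi_j)^{\ell_j}.
\]
The product is maximal at the initial position, by Step 3, and so is its
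second factor.  The first factor is therefore critical there.  This proves
\eqref{eq:sphere-constant}.

The cases $j=1,2$, applied to all words, give the following statement.
\begin{itemize}
\item[$(*)$] If $p_\beta$ is constant on a $\beta$-sphere, then $f$ and all
the $p_\alpha$ are constant on that sphere.
\end{itemize}
Multiply the identities \eqref{eq:telescope}.  Antipodal galleries show that
$fF_{L+1}=1$, and then for every gallery
\[
  \Theta(\xi_0,\xi_L)f(\xi_0)f(\xi_L)
  =\prod_j\widehat\Theta_{\alpha_j}(\xi_{j-1},\xi_j)^{\ell_j}.
\]
So for each $\xi$, equality holds in \eqref{eq:polarity} at exactly one point
$\eta=J\xi$.  This point is the end of the antipodal gallery from $\xi$,
whatever the word.

\smallskip
\noindent\emph{Step 5: a common center.}
Moving the base point to $z$ replaces $f$ by $f/p_z$.  It changes neither the
hypothesis, nor the points $z_\Sigma$, nor $J$.  Fix $\xi^*\in\F$ and take
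$o$ on the flat joining $\xi^*$ to $J\xi^*$.  Translating $o$ along this flat
by $H\in\fa$ multiplies $p_\alpha(\xi^*)$ by $e^{-2\rho_\alpha(H)}$.  The
$\rho_\alpha$ form a basis of $\fa^*$, so $o$ may be chosen so that $\xi^*$
belongs to
\[
  \mathcal Z=\{\xi\in\F:J\xi=\iota\xi
  \text{ and }p_\alpha(\xi)=1\text{ for all }\alpha\}.
\]

Let $\xi\in\mathcal Z$ and fix a word.  The gallery from $\xi$ to $\iota\xi$
is antipodal both for the points $z_\Sigma$ and for the projections of $o$.
Suppose that all $p_\alpha(\xi_{j-1})$ equal $1$, and let $\Sigma$ be the
sphere containing $\xi_{j-1}$ and $\xi_j$.  Then $z_\Sigma$ and the projection
of $o$ lie on the geodesic from $\xi_{j-1}$ to $\xi_j$, and on the same
horosphere centered at $\xi_{j-1}$.  So they coincide.  By $(*)$, all
$p_\alpha$ equal $1$ on $\Sigma$, and $f$ is constant there.  By induction this
holds on every sphere of the gallery.  Since $f(\xi)f(\iota\xi)=1$, the
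constant is $1$.

Varying the word, we find that $f$ and all $p_\alpha$ equal $1$ on every
sphere through $\xi$ or $\iota\xi$.  If $\xi'$ lies on a sphere through $\xi$,
then $\iota\xi'$ lies on a sphere through $\iota\xi$.  Hence
$\Theta(\xi',\iota\xi')f(\xi')f(\iota\xi')=1$, and $\xi'\in\mathcal Z$.  Any
two points of $\F$ are joined by a chain of spheres.  Therefore
$\mathcal Z=\F$ and $f=1$.
\end{proof}

\subsection{The linearized equation}

The first half of the next proof uses the decomposition of de Branges--Rovnyak
kernels along a product of inner functions.  The second half is an argument of
Gleason type.

\begin{proposition}\label{prop:linear}
Let $u\in L^2(\F)$ be real and suppose that
$\K(\eps)u=\frac{1/2-\eps}{1/2+\eps}\,u$ for all $\eps>0$.  Then
$u(\xi)=dB_\xi(Y)$ for some $Y\in T_oS$.
\end{proposition}

\begin{proof}
The case $\eps=5/2$ shows that $u$ is smooth.  Fix a word and put
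$u_j(\eps)=\K_{\alpha_j}(\ell_j\eps)\cdots\K_{\alpha_1}(\ell_1\eps)u$, with
$u_0=u$.  A function $\chi$ of the form \eqref{eq:eigenvalues} satisfies
\[
  \frac{1-\chi(\eps)\chi(\eps')}{\eps+\eps'}
  =\sum_{i=1}^d\chi_i(\eps)\chi_i(\eps'),
  \qquad
  \chi_i(\eps)=\frac{\sqrt{2e_i}}{e_i+\eps}\prod_{l<i}\frac{e_l-\eps}{e_l+\eps}.
\]
Let $u_{j-1}^\chi$ be the component of $u_{j-1}$ on which $\K_{\alpha_j}$ acts
by $\chi$.  In a Hilbert direct sum, form the vector
\[
  V(\eps)=\Bigl(\sqrt{\ell_j}\,\chi_i(\ell_j\eps)\,u_{j-1}^\chi(\eps)\Bigr)_{j,\chi,i}.
\]
Telescoping gives
\[
  \langle V(\eps),V(\eps')\rangle
  =\frac{\|u\|^2-\langle u_L(\eps),u_L(\eps')\rangle}{\eps+\eps'}
  =\frac{\|u\|^2}{(1/2+\eps)(1/2+\eps')}.
\]
Hence $(1/2+\eps)V(\eps)$ is constant.  Since $\chi_1$ and $\chi_2$ are not
proportional, $u_{j-1}$ has degree at most one on $\alpha_j$-spheres.

Let $\Pi_\alpha$ be the projection to degree one on $\alpha$-spheres, and put
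$u_\alpha=\Pi_\alpha u$.  As $\eps\to0$ we have $u_{j-1}(\eps)\to u$.  Therefore
\[
  \Pi_{\alpha_j}u_{j-1}=\frac{1/2+\ell_j\eps}{1/2+\eps}\,u_{\alpha_j},
  \qquad
  u_j=u_{j-1}-\frac{2\ell_j\eps}{1/2+\eps}\,u_{\alpha_j}.
\]
Summing the second identity gives $u=\sum\ell_ju_{\alpha_j}$.

Let $H_\beta\in\fa$ be orthogonal to $\ker\beta$, with $\rho_\beta(H_\beta)=1$.
For a word beginning with $\alpha,\beta$ we have
$\ell_2=1-2\rho_\alpha(H_\beta)$.  The case $j=2$ then shows that $u_\alpha$
has degree at most one on $\beta$-spheres, and that
$\Pi_\beta u_\alpha=\rho_\alpha(H_\beta)u_\beta$.  Define
$U\colon\F\to\fa$ by $\rho_\alpha(U)=u_\alpha$.  Then $u=\rho(U)$, and
$U-u_\beta H_\beta$ is constant on $\beta$-spheres, with values in
$\ker\beta$.

The antipodal map of a $\beta$-sphere thus acts on $U$ by $s_\beta$.  So $U$
is equivariant for the Weyl group.  Moreover, $\langle U,H\rangle$ is constant
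on $\beta$-spheres when $\beta(H)=0$.  Hence the formula
\[
  \Phi(\Ad(k)H)=\langle U(kP),H\rangle\qquad(k\in K,\ H\in\fa)
\]
defines a continuous function on $\fp$, homogeneous of degree one and smooth
on the regular set.  It is linear on
$\Ad(k)(\fa+\fp_\beta+\fp_{2\beta})$ for every $k$ and every simple root
$\beta$, and therefore for every indivisible root.  So its Euclidean Laplacian
vanishes at regular points.  The singular set has codimension at least two
and is removable.  Thus $\Phi$ is harmonic, and hence linear.  Finally,
$u(kP)=\Phi(\Ad(k)H_\rho)$.
\end{proof}

\section{Proof of the global classification}
\label{sec:global}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
If $g$ is standard, it is extremal, and $\mu_x=\nu_{\pi(x)}$ is a harmonic
measure by \eqref{eq:pullback}.

Conversely, let $g$ be extremal with $\hvol(X)=1$, and let $(\mu_x)$ be a
harmonic measure that is not singular.  The derivatives $d\mu_x/d\mu_y$ are
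positive harmonic functions of $x$ \cite{Gar83}.  The absolutely continuous
parts of the $\mu_x$ therefore form an equivariant harmonic family.  Its total
mass is a harmonic function on $M$, so it is constant.  After normalization
we obtain a density $k$ that is harmonic in $x$.  It is positive almost
everywhere by ergodicity, and $\nabla\log k$ is bounded by Harnack's
inequality.

\smallskip
\noindent\emph{Step 1: the defect vanishes.}
The number $\E|\nabla\log k|^2$ is at most the entropy of Brownian motion on
$X$ \cite{Kai86}.  That entropy is at most $\hvol(X)^2=1$
\cite[Corollary~0.1]{Led10}.  Applying \eqref{eq:divergence} to $\nabla b$
gives $\E\langle\nabla b,\nabla\log k\rangle=-1$.  Hence
\[
  \E|\nabla b+\nabla\log k|^2=\E|\nabla\log k|^2-1\leq0.
\]
So $-\log k(\cdot,\xi)$ is a calibration for almost every $\xi$.

\smallskip
\noindent\emph{Step 2: the integral equation.}
The function $\Theta_x(\xi,\eta)=\Theta(\xi,\eta)k(x,\xi)k(x,\eta)$ is
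$\Gamma$-invariant.  For $t\in\R$, put
\[
  R(x,\xi)=\int\Theta_x(\xi,\eta)^{it}\,k(x,\eta)\,d\nu(\eta).
\]
This function and its derivatives are bounded.  The product $Rk^{-it}$ is a
superposition of the functions $k(\cdot,\eta)^{1+it}$, which have the same
eigenvalue as $k^{-it}$.  By Lemma~\ref{lem:liouville}, $R$ is constant.  Take
$t$ rational.  It follows that the law of $\Theta_x(\xi,\cdot)$ under
$k(x,\cdot)\nu$ is the same for all $x$ and almost all $\xi$.

Fix $x$ and put $f=k(x,\cdot)$.  The set $\{f<1/2\}$ has $f\nu$-measure at most
$1/2$.  By absolute continuity, there is $c>0$ such that
$\{\Theta(\xi,\cdot)<c\}$ has $f\nu$-measure at most $1/4$ for every $\xi$.  So
$\Theta_x(\xi,\cdot)\geq cf(\xi)/2$ with probability at least $1/4$.  The law
does not depend on $\xi$, so $f$ is essentially bounded.

The moments of the law now give \eqref{eq:integral-equation} almost
everywhere, for all $\eps>1/2$.  The case $\eps=5/2$ shows that $f^{-2}$ agrees
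almost everywhere with a positive smooth function.  By
Proposition~\ref{prop:nonlinear}, $k(x,\cdot)=p_{\pi(x)}$ for a unique point
$\pi(x)\in S$.

\smallskip
\noindent\emph{Step 3: the map $\pi$.}
The point $\pi(x)$ is the nondegenerate minimum of
$z\mapsto\int B_\xi(z)k(x,\xi)\,d\nu(\xi)$.  So $\pi$ is smooth and equivariant.
By Step 1 and continuity, $B_\xi\circ\pi$ is a calibration for every $\xi$.
The equation $|\nabla(B_\xi\circ\pi)|=1$ and Lemma~\ref{lem:quadrics} give
\eqref{eq:standard}.  If $T$ is the tension field of $\pi$, then
\[
  1=\Delta(B_\xi\circ\pi)=\sum_ih_i^2a_i+dB_\xi(T)=1+dB_\xi(T)
\]
for every $\xi$.  Hence $T=0$.
\end{proof}

\section{Proof of the local classification}
\label{sec:local}

In this section $M_0$ is a product of irreducible manifolds of rank at least
two, and $\sum h_i^2=1$.  All operators refer to $g_0$.  The mean $\E$ is taken
for $g_0$ and the density $k=e^{-B}$, and $\|\cdot\|$ is the corresponding
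$L^2$ norm.  On the suspension, $\nabla$ differentiates in $x$ only.

We use the strong spectral gap of irreducible lattices \cite{KeS09} in two
forms.  On an irreducible factor of $M_0$, a function $c$ of mean zero
satisfies $\|c\|\leq C\|\nabla_ic\|$ for each local de Rham factor $S_i$.
Also, correlations of smooth vectors decay exponentially
\cite[Theorem~3.4]{KM99}.

For a symmetric tensor $\sigma$ and a function $\tau$ on $M_0$, put
\[
  q_1=\tau-\sigma(dB,dB),
  \qquad
  q_2=\tau-\langle\sigma,\nabla^2B\rangle.
\]
Write $\sigma=\sigma^\circ+\sum c_ig_i^{-1}$, where $\sigma^\circ$ has trace
zero on each $S_i$, and set
\[
  \kappa=\Bigl(\sigma^\circ,\ \tau-\sum_ih_i^2c_i\Bigr).
\]
By \eqref{eq:busemann}, $q_1$ and $q_2$ depend only on $\kappa$.  By
Lemma~\ref{lem:quadrics}, $\kappa(x)$ is recovered from $q_1(x,\cdot)$ by
integration against a smooth invariant kernel.  Hence
\begin{equation}\label{eq:recovery}
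  \|\kappa\|_{H^l}\leq C_l\sum_{j\leq l}\|\nabla^jq_1\|.
\end{equation}

\subsection{Infinitesimal rigidity}

Step 1 below is a version of the higher rank trick of Katok and Spatzier
\cite{KaS94}.

\begin{proposition}\label{prop:infinitesimal}
Let $\sigma$ and $\tau$ be smooth, with $\E q_1=0$.  Let $\omega$ be an
equivariant family of closed one-forms on $S$, indexed by $\F$, with $\omega$
and $\nabla\omega$ square integrable.  If
\begin{equation}\label{eq:linear-system}
  2\langle dB,\omega\rangle=q_1,
  \qquad
  \diver\omega=q_2,
\end{equation}
then $\kappa=0$.
\end{proposition}

\begin{proof}
\emph{Step 1: a square integrable primitive.}
Lift the data to $\Gamma\backslash G$ by $y\mapsto(yo,yP)$.  The leaves
$S\times\{\xi\}$ lift to orbits of $Q=\exp\fa\exp\mathfrak n$.  The field
$-\nabla B$ lifts to $H_0=2H_\rho$.  The function $\psi=\omega(H_0)=-q_1/2$ is
smooth and has mean zero.  Since $\omega$ is closed,
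\[
  H_0\,\omega(H)=H\psi\qquad(H\in\fa).
\]

The space $L_0^2(\Gamma\backslash G)$ is a sum over nonempty sets of
irreducible factors of $M_0$.  Each summand is the tensor product of the spaces
$L_0^2$ of those factors.  On it, $\fa$ acts through a quotient $\fa'$ of
dimension at least two, in which $H_0\neq0$.  By exponential decay of
correlations, the component of $\psi$ has spectral measure
$\varrho(\zeta)\,d\zeta$ on $(\fa')^*$, with $\varrho\geq0$ smooth.  Since
$\omega(H)\in L^2$ for all $H$,
\[
  \int\frac{|\zeta|^2}{\zeta(H_0)^2}\,\varrho(\zeta)\,d\zeta<\infty.
\]
So $\varrho$ vanishes on the hyperplane $\zeta(H_0)=0$ away from the origin.
It also vanishes at the origin, because $\dim\fa'\geq2$.  Being nonnegative,
it is $O(\zeta(H_0)^2)$ on the unit ball.  Hence
$\int\varrho(\zeta)\zeta(H_0)^{-2}d\zeta<\infty$, and $\psi=H_0u$ for some
$u\in L_0^2$.  By Moore's theorem $u$ is unique, so it descends to the
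suspension.

Integrating $\omega$ along $Q$-orbits and subtracting the coboundary of $u$
gives a continuous cocycle $c\colon Q\to L^2(\Gamma\backslash G)$.  It
vanishes on $a_t=\exp(tH_0)$, so $c(a_tya_{-t})=a_t\cdot c(y)$ for $y\in Q$.
Contracting $\exp\mathfrak n$ by $a_t$ shows that $c$ vanishes on
$\exp\mathfrak n$.  For $H\in\fa$, the function $c(\exp H)$ is $a_t$-invariant.
It is therefore a constant $\theta(H)$, and $\theta(H_0)=0$.  Thus
$\omega=du+\theta$, where $\theta$ is viewed as a left-invariant form on $Q$.
Both $\langle dB,\theta\rangle$ and $\diver\theta$ equal $-\theta(H_0)=0$.
So $du$ also solves \eqref{eq:linear-system}.

\smallskip
\noindent\emph{Step 2: the primitive comes from a vector field.}
For real $s$, the system \eqref{eq:linear-system} gives
\[
  \bigl(\Delta-s(s-1)\bigr)(s\,u\,k^s)
  =s(q_2-sq_1)k^s
  =\langle\sigma,\nabla^2k^s\rangle-s(s-1)\tau k^s.
\]
Let $s=1/2+\eps$ with $\eps>0$.  The operator $\K(\eps)$ acts in $\xi$,
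commutes with derivatives in $x$, and sends $k^s$ to $k^{1-s}$.  It therefore
sends the right side for $s$ to the right side for $1-s$.  By
\eqref{eq:covariance}, the invariant function
\[
  R(x,\cdot)=s\,\K^x(\eps)u(x,\cdot)-(1-s)\,u(x,\cdot)
\]
satisfies $\Delta(Rk^{1-s})=s(s-1)Rk^{1-s}$.  By Lemma~\ref{lem:liouville}, $R$
is constant, and $\E R=(2s-1)\E u=0$.  Proposition~\ref{prop:linear} now gives
$u=dB(Y)$ for a vector field $Y$ of class $H^2$ on $M_0$.

\smallskip
\noindent\emph{Step 3: the vector field vanishes.}
Let $\mathcal L$ be the Lie derivative of $g_0$ along $Y$.  Since $|dB|$ and
$\Delta B$ are constant, Bochner's formula turns \eqref{eq:linear-system} into
\[
  q_1=\mathcal L(dB,dB),
  \qquad
  q_2=\langle\mathcal L,\nabla^2B\rangle+dB(\Delta Y+\Ric Y).
\]
The first identity says that $q_1$ vanishes for the pair
$(\sigma+\mathcal L,\tau)$.  Then $q_2$ vanishes for that pair too, and the
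second identity gives $\Delta Y+\Ric Y=0$.  As $\Ric<0$, it follows that $Y=0$.
Hence $q_1=0$ and $\kappa=0$.
\end{proof}

\subsection{The quadratic defect estimate}

Let $g$ be an extremal metric close to $g_0$, with volume entropy $1$.  Assume
that the identity $(M_0,g)\to(M_0,g_0)$ is harmonic.  Put
\[
  w=\frac{dV_g}{dV_{g_0}},\qquad A=w\,g^{-1}.
\]
Harmonicity means that $\diver A=0$.  A calibration $b$ of $g$ satisfies
\begin{equation}\label{eq:calibration-linear}
  A(db,db)=w,\qquad \diver(A\,db)=\langle A,\nabla^2b\rangle=w.
\end{equation}

Let $\tr_i$ be the trace over $S_i$.  Let $\alpha_i$ be the average of
$\tr_iA/n_i$ over the irreducible factor of $M_0$ that contains $S_i$.  It is
a positive function on $M_0$ with $\nabla_i\alpha_i=0$.  Set
\begin{gather*}
  A^*=\sum_i\alpha_ig_i^{-1},\qquad w^*=\sum_ih_i^2\alpha_i,\\
  \sigma=A-A^*,\qquad\tau=w-w^*,\qquad\delta=\|\sigma\|+\|\tau\|.
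\end{gather*}
If $\delta=0$, then $g$ is standard.  Put $\omega=db-dB_\xi$, where $b$ has law
$\vartheta_\xi$.  Then \eqref{eq:calibration-linear} becomes
\begin{equation}\label{eq:nonlinear-system}
  2A(dB,\omega)+A(\omega,\omega)=q_1,
  \qquad
  \langle A,\nabla\omega\rangle=q_2.
\end{equation}

\begin{lemma}\label{lem:defect}
With a constant $C$ that is uniform for $g$ near $g_0$,
\[
  |\E q_1|\leq C\delta^2,
  \qquad
  \|\omega\|+\|\nabla\omega\|+\|\kappa\|_{H^2}\leq C\delta,
  \qquad
  \delta\leq C\|\kappa\|_{H^1}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:busemann}, $\E\,\sigma(dB,dB)=0$ and $\E A(dB,dB)=\E w^*$.
Applying \eqref{eq:divergence} to $A\,db$ gives $\E A(db,dB)=\E w$.  Hence
\begin{equation}\label{eq:defect}
  \E A(\omega,\omega)=\E w^*-\E w=-\E q_1.
\end{equation}

We bound this defect by an averaging argument in the manner of Katok
\cite{Kat82}.  The field $W=-A^*dB/w^*$ satisfies $dB(W)=-1$ and
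$\diver(w^*e^{-B}W)=0$.  Its flow therefore preserves the measure on the
suspension weighted by $w^*$.  Orbits of duration $t$ have mean $g$-length
$t\Lambda$, where
\[
  \Lambda=\frac{\E[w^*|W|_g]}{\E w^*}.
\]
Fix $\Lambda'>\Lambda$.  By Markov's inequality, there is $c>0$ with the
following property.  For every $t$, there are $x\in S$ and a set of $\xi$ of
$\nu_x$-measure at least $c$ whose orbits from $x$ have length at most
$t\Lambda'$.  If such an orbit ends within distance one of $y$, then
$(d\nu_x/d\nu_y)(\xi)\leq e^{1-t}$.  So at least $ce^{t-1}$ unit balls are
needed to cover the endpoints.  Since $g$ has volume entropy $1$, it follows
that $\Lambda\geq1$.

We have $(w^*|W|_g)^2=w\,(A^*A^{-1}A^*)(dB,dB)$ and
$A^*A^{-1}A^*=A^*-\sigma+\sigma A^{-1}\sigma$.  By the Cauchy--Schwarz
inequality,
\[
  (\E w^*)^2\leq\E w\cdot\bigl(\E w^*+C\delta^2\bigr).
\]
Thus $\E w^*-\E w\leq C\delta^2$.  By \eqref{eq:defect},
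$|\E q_1|\leq C\delta^2$ and $\|\omega\|\leq C\delta$.

The form $\omega$ is closed, and $\omega$ and $\nabla\omega$ are uniformly
bounded.  Apply interior elliptic estimates to the second equation of
\eqref{eq:nonlinear-system} on unit balls, and average.  This gives
$\|\nabla\omega\|\leq C\delta$.  The first equation and \eqref{eq:recovery}
then give $\|\kappa\|_{H^1}\leq C\delta$, so $\|\nabla q_2\|\leq C\delta$.
Repeating the two steps gives $\|\nabla^2\omega\|\leq C\delta$ and
$\|\kappa\|_{H^2}\leq C\delta$.

Finally, $\diver\sigma=0$ gives
$\|\nabla_ic_i\|\leq C\|\sigma^\circ\|_{H^1}$.  The function $c_i$ has mean
zero along the irreducible factor containing $S_i$.  The spectral gap gives
$\|c_i\|\leq C\|\kappa\|_{H^1}$, and hence $\delta\leq C\|\kappa\|_{H^1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Suppose that a sequence of extremal metrics, none of them standard, converges
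smoothly to $g_0$.  Volume entropy is continuous, so we may scale all of them
to have entropy $1$.  The Jacobi operator $-\Delta-\Ric$ of the identity map
of $M_0$ is invertible.  By the implicit function theorem, the harmonic maps to
$(M_0,g_0)$ homotopic to the identity converge smoothly to the identity.  After
pushing the metrics forward, we may assume that the identity is harmonic.
Condition \eqref{eq:standard} is then local, so we may pass to a finite cover
that is a product.  Lemma~\ref{lem:defect} applies, with $\delta>0$.

Along a subsequence, $\kappa/\delta$ converges in $H^1$ to some
$\kappa_\infty\neq0$.  The forms $\delta^{-1}\int\omega\,d\vartheta_\xi$ and
their first derivatives converge weakly in $L^2$.  Let $\omega_\infty$ be the
limit, which is closed.  We have $A\to g_0^{-1}$ uniformly and
$\E A(\omega,\omega)=O(\delta^2)$.  So \eqref{eq:nonlinear-system} shows that
$\omega_\infty$ solves \eqref{eq:linear-system} for the pair $\kappa_\infty$,
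and $\E q_1=0$ for this pair.

If $\kappa_\infty\in H^l$, then $\omega_\infty$ has $l+1$ square integrable
derivatives.  By \eqref{eq:recovery}, $\kappa_\infty\in H^{l+1}$.  Hence
$\kappa_\infty$ is smooth.  Proposition~\ref{prop:infinitesimal} gives
$\kappa_\infty=0$, a contradiction.  The remaining assertions follow from
Theorem~\ref{thm:standard} and Lemma~\ref{lem:calibration}.
\end{proof}

\end{document}
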